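# The Radial Spectrum of Large Q-Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Q-ball of large charge $Q$ has of order $Q^{1/3}$ radial excitations, but the known thin-wall formula describes only the bottom of this tower. For the sextic potential we derive a quantization rule of Bohr–Sommerfeld type and prove bounds on its error. One explicit integral gives the radii, charge and energy of the state with $N$ nodes. At every fixed frequency, the relative error in charge and energy is $N^{-2}$ up to logarithms. At fixed charge, the rule gives the levels below the free-particle threshold with an error much smaller than their spacing, uniformly in $N$. It also gives the exact number of levels for all large $Q$ outside a set of zero density. For the lowest states we obtain the next term of the thin-wall expansion, which contains $N(N+1)\,Q^{1/3}\ln Q$.

## I. Introduction

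A complex scalar field with an attractive $U(1)$-invariant self-interaction can bind a large number of quanta into a non-topological soliton, the Q-ball [1,2]. Ground-state Q-balls are well understood analytically. Accurate profiles for the sextic potential were given in Ref. [3], and Aiello and Heeck recently computed the first correction to the thin-wall limit in any dimension [4].

Q-balls that form or collide need not end up in the ground state, so their excitations are of interest too. The simplest are spherical solutions with $N$ nodes [2,5]. Mai and Schweitzer computed these up to $N=23$ at one frequency [6]. They found that charge and energy grow as $N^3$, and that a uniform core fills about a quarter of the radius. Linear stability was studied numerically in Ref. [7].

The closest work to ours is that of Almumin, Heeck, Rajaraman and Verhaaren [8], later carried over to gauged Q-balls [9]. They argued that in the thin-wall limit the $N$th state of charge $Q$ has $2N+1$ times the surface energy of the ground state. By extrapolating this formula they estimated that there are of order $Q^{1/3}$ excitations. They also noticed numerically that a scaling with $(2N+1)^3$ persists far from the thin-wall limit. A typical member of the tower, however, has $N$ of order $Q^{1/3}$ and is not a thin-wall soliton.

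In the mathematical literature, Kajikiya proved upper and lower bounds of order $N^3$, with unspecified constants, for the squared norms of nodal solutions with superlinear nonlinearities [10]. Felmer, Martínez and Tanaka used adiabatic invariants to find the limiting envelopes of rapidly oscillating solutions of singularly perturbed Schrödinger equations [11,12].

We also start from the classical idea of adiabatic invariance. To resolve individual levels, we need it to second order and along a trajectory that begins and ends at a separatrix. The outcome is

$$
E_N(Q)\simeq\min_\omega\left[\omega Q+(2N+1)^3S(\omega)\right],
$$

where $S$ is an explicit function that does not depend on $N$. For a nondegenerate vacuum the error is $Q^{1/3}$ up to logarithms, while the levels are at least of order $Q^{2/3}$ apart. We do not assume that the solution with given frequency and node number is unique.

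Section II fixes the notation. Section III derives the rule at fixed frequency, Eqs. (22) and (23). Section IV obtains the spectrum at fixed charge, Eq. (29), the number of levels, Eq. (30), and the improved thin-wall formula, Eq. (35). Section V treats other potentials, and Sec. VI concludes.

## II. Review of Radially Excited Q-Balls

We use the conventions of Refs. [3,8]. The Lagrangian is $|\partial\phi|^2-U$, with

$$
U=|\phi|^2\left[\omega_0^2+\mu^2\left(1-2|\phi|^2/\phi_0^2\right)^2\right],\qquad \mu^2=m_\phi^2-\omega_0^2 .
$$

Set $\phi=\phi_0f(\rho)e^{i\omega t}/\sqrt2$, $\rho=\mu|\vec x|$ and $\kappa^2=(\omega^2-\omega_0^2)/\mu^2\in(0,1)$. The profile obeys

$$
f''+\frac2\rho f'+V'(f)=0,\qquad V=\frac12f^2\left[\kappa^2-(1-f^2)^2\right], \tag{1}
$$

with $f(0)>0$ and $f'(0)=f(\infty)=0$. Its charge and energy are

$$
Q=\frac{4\pi\phi_0^2\,\omega}{\mu^3}M,\quad E=\omega Q+\frac{4\pi\phi_0^2}{3\mu}K,\quad M=\int_0^\infty\!\rho^2f^2d\rho,\quad K=\int_0^\infty\!\rho^2f'^2d\rho. \tag{2}
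$$

The function $V$ has maxima at $0$ and $\pm f_+$ and minima at $\pm f_-$, where $3f_\pm^2=2\pm\sqrt{1+3\kappa^2}$. The height $V_+=V(f_+)$ lies between $\kappa^2/2$ and $2\kappa^2/3$.

Following Coleman, we read Eq. (1) as the motion of a particle with friction. Its mechanical energy satisfies

$$
\mathcal E=\tfrac12f'^2+V(f),\qquad \mathcal E'=-2f'^2/\rho. \tag{3}
$$

A particle released at $f\ge f_+$ never returns, and a localized solution has $\mathcal E(\infty)=0$. Hence $0<\mathcal E<V_+$ and $|f|<f_+$ throughout. Every turning point then has $V>0$ and is a strict maximum of $|f|$.

A solution with $N$ nodes therefore makes $n=2N+1$ transitions. Its nodes $\rho_1,\rho_3,\dots,\rho_{2N-1}$ alternate with turning points $\rho_2,\dots,\rho_{2N}$. We define its radii $r_1<\dots<r_n$ by $|f(r_j)|=f_-$. They divide the solution into

- the *core* $[0,r_1]$;
- the *cells* $[r_j,r_{j+1}]$, $1\le j\le2N$, each containing its center $\rho_j$;
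- the *tail* $[r_n,\infty)$.

Odd cells and the tail are *inner* regions, with $|f|\le f_-$. Even cells and the core are *outer* regions.

We fix any $\kappa_1<1$ and assume $\kappa\le\kappa_1$ until Sec. IV. Our expansion parameter is

$$
h=\kappa^2/n ,
$$

which is small both in the thin-wall limit and at large $N$. Positive constants $c,C$ may depend on $\kappa_1$, but not on $\kappa$, $N$ or the solution. We write $X\asymp Y$ for $cY\le X\le CY$. We write $X=\tilde O(Y)$ if $|X|\le CY\ln^a(2/h)$ for all sufficiently small $h$, with an absolute exponent $a$. Finally, $\bar\jmath=\min(j,n-j)$.

## III. Excited State Solutions

### A. Motion without Friction

For $0<\mathcal E<V_+$ let $P(f,\mathcal E)=\sqrt{2\mathcal E-2V(f)}$. A quarter period of the frictionless motion has an inner part, $0<f<f_-$, and an outer part, from $f_-$ to the turning point. With $\bullet$ standing for either part, define

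$$
\tau_\bullet=\int_\bullet\frac{df}{P},\quad \sigma_\bullet=\int_\bullet P\,df,\quad b_{\rm in}=\int_{\rm in}\frac{f^2df}{P},\quad b_{\rm out}=\int_{\rm out}\frac{(f_+^2-f^2)df}{P}. \tag{4}
$$

Primes on these functions denote $\mathcal E$ derivatives. Clearly $\sigma_\bullet\asymp1$ and $\sigma_\bullet'=\tau_\bullet$. With $\delta_{\rm in}=\mathcal E$ and $\delta_{\rm out}=V_+-\mathcal E$, we also have

$$
|b_\bullet|\le C,\quad \tau_\bullet+|b_\bullet'|\le C\ln\frac2{\delta_\bullet},\quad |\tau_\bullet'|+|b_\bullet''|\le\frac C{\delta_\bullet},\quad |\tau_\bullet''|\le\frac C{\delta_\bullet^2}. \tag{5}
$$

For the inner part, these bounds follow by differentiating under the integral, since $P^2\asymp\mathcal E+f^2$.

For the outer part, the range $P^2\ge-V(f_-)$ contributes a function with bounded derivatives. On the remaining range use $P$ as the variable, so that $|df|/P=dP/V'(f)$. There $z=\sqrt{2V_+-2V}=\sqrt{P^2+2\delta_{\rm out}}$ is a smooth coordinate, and $z/V'$ and $(f_+^2-f^2)/V'$ are smooth functions of $z$. Applying $\partial_{\mathcal E}=-z^{-1}\partial_z$ under the integral gives Eq. (5).

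For the whole quarter period, put $\sigma=\sigma_{\rm in}+\sigma_{\rm out}$, $T=\sigma'$ and $B=\int f^2df/P$. The function that will determine the spectrum is

$$
W(\kappa)=\frac12\int_0^{V_+}\frac{d\mathcal E}{\sigma(\mathcal E)^{3/2}}. \tag{6}
$$

Here $\sigma$ is a complete elliptic integral. We have $\partial\sigma/\partial\kappa^2=-B/2$, which is integrable by Eq. (5), and $dV_+/d\kappa^2=f_+^2/2$. Therefore

$$
\lambda\equiv\frac43\frac{d\ln W}{d\kappa^2}=\frac1W\left[\frac{f_+^2}{3\sigma(V_+)^{3/2}}+\frac12\int_0^{V_+}\frac{B\,d\mathcal E}{\sigma^{5/2}}\right]. \tag{7}
$$

In particular $W\asymp\kappa^2$ and $\lambda\asymp\kappa^{-2}$.

### B. Size of the Soliton

Before treating friction as a perturbation, we must show that all transitions occur at large $\rho$. This subsection does not require $h$ to be small.

Where $V(f)\le V(f_-)/2$, the speed satisfies $|f'|\asymp1$. This fast zone extends a distance $\asymp1$ on each side of every $r_j$. Thus $r_1\ge c$, and the particle loses at least $c/r_j$ of its energy on each side of $r_j$.

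Let $v=|f|$ in inner regions and $v=f_+-|f|$ in outer regions. Outside the fast zones, Eq. (1) gives $(\rho v)''\ge c^2\rho v$; the kink of $v$ at a node has the right sign. Comparison with exponentials, by the maximum principle, yields

$$
v+|f'|\le Ce^{-cd}, \tag{8}
$$

where $d$ is the distance from $\rho$ to the nearest $r_j$. Factors $r_j/\rho$ have been absorbed by reducing $c$. The bound on $f'$ follows from that on $v$ and Eq. (1).

Let $L_j=r_{j+1}-r_j$ and apply Eq. (8) at the midpoint of cell $j$. For odd $j$ it gives $\mathcal E\le Ce^{-cL_j}$ from then on, in particular in the fast zone just after $r_{j+1}$. For even $j$ it gives $V_+-\mathcal E\le Ce^{-cL_j}$ until then, in particular just before $r_j$.

Each cell thus has an associated energy interval $I_j$, of length at least $c/r_{j+1}$, on which

$$
\delta\equiv\min(\mathcal E,V_+-\mathcal E)\le Ce^{-cL_j}.
$$

These intervals are disjoint. Comparing the length of $I_j$ with the bound on $\delta$ gives

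$$
r_{j+1}-r_j\le C\ln(Cr_{j+1}), \tag{9}
$$

and hence $r_{j+1}\le Cr_j$. It follows that

$$
\ln\frac{r_n}{r_1}\le\sum_j\frac{L_j}{r_j}\le C\sum_j\int_{I_j}\ln\frac C\delta\,d\mathcal E\le C .
$$

All radii are therefore comparable. By Eqs. (3) and (8), the core, the tail and each cell dissipate an energy $\asymp1/r_1$, while $V_+-\mathcal E(0)\le Ce^{-cr_1}$. Adding the losses gives $V_+\asymp n/r_1$. In summary,

$$
r_j\asymp1/h,\qquad L_j\le C\ln(2/h),\qquad \delta\asymp h\bar\jmath\ \text{ on cell } j. \tag{10}
$$

### C. A Single Cell

From now on $h$ is small. In cell $j$ let $\mathcal E_j=\mathcal E(\rho_j)$ and $P=P(f,\mathcal E_j)$. We parametrize the cell by the frictionless time, $dt=|df|/P$, with $t=0$ at $\rho_j$. The cell becomes exactly the symmetric interval $|t|\le\tau_\bullet(\mathcal E_j)$. Both $f^2$ and $P^2$ are even in $t$, and $P^2$ increases with $|t|$.

Equation (1) implies $d(\rho^4f'^2)=\rho^4dP^2$, and $f'^2=P^2$ at $t=0$. Integration gives

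$$
\left(\frac{dt}{d\rho}\right)^2=\frac{f'^2}{P^2}=\int\left[\frac{\rho(t')}{\rho(t)}\right]^4w_t(dt'). \tag{11}
$$

Here $w_t$ is a probability measure between $0$ and $t$. It consists of $|dP(t')^2|/P(t)^2$ and a mass $P(0)^2/P(t)^2$ at $t'=0$. The measure $w_{-t}$ is its mirror image.

By Eq. (10) the bracket in Eq. (11) is $1+\tilde O(h)$, so $\rho=\rho_j+t+\tilde O(h)$. Inserting this into Eqs. (11) and (3), we find

$$
\begin{aligned}
\rho/\rho_j&=1+t/\rho_j+\tilde O(h^2),\\
d\rho/dt&=1+\frac2{\rho_j}\int(t-t')\,w_t(dt')+\tilde O(h^2),\\
\mathcal E&=\mathcal E_j-\frac2{\rho_j}\int_0^tP^2dt'+\tilde O(h^2).
\end{aligned}\tag{12}
$$

Every first-order correction is odd in $t$, and so drops out of integrals of even quantities over the cell.

Two adjacent half cells make one transition. Combining Eqs. (5), (10) and (12) gives, for $1\le j<2N$,

$$
\rho_{j+1}-\rho_j=T(\mathcal E_j)+\tilde O(1/\bar\jmath),\qquad \mathcal E_{j+1}-\mathcal E_j=-\frac{2\sigma(\mathcal E_j)}{\rho_j}+\tilde O(h^2). \tag{13}
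$$

The core and tail are needed only to lower accuracy. Set $\mathcal E_*=V_+$ in the core and $\mathcal E_*=0$ in the tail, so that $P(f,\mathcal E_*)\asymp v$. Wherever $v\ge h^3$, Eq. (8) gives $d=\tilde O(1)$, and

$$
|\mathcal E-\mathcal E_*|\le Chv^2,\qquad |f'|=P(f,\mathcal E_*)\,[1+O(h)]. \tag{14}
$$

In the core, this follows by integrating Eq. (3) from $r_1/2$, where $V_+-\mathcal E\le Ce^{-c/h}$, and using $|f'|\le P(f,V_+)\le Cv$. In the tail $|f'|$ decreases, so Eq. (3) gives $f'^2-P(f,0)^2=2\mathcal E\le4|f'|v/\rho$. This proves Eq. (14) on the entire tail.

### D. Summing over Cells

Let $s$ be $1$ or $\kappa^2$, and let $\Lambda=\ln(2/\delta)$. Call a function $\gamma(\mathcal E)$ *tame* if, for some fixed $a$,

$$
|\gamma|\le C\Lambda^a,\qquad|\gamma'|\le C\Lambda^a/s,\qquad|\gamma''|\le C\Lambda^a/(s\delta). \tag{15}
$$

Sums and products of tame functions are tame. Integrating the second bound shows that they extend continuously to $[0,V_+]$ and are $\tilde O(1)$ there.

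Consider an observable

$$
g(f,\mathcal E)=\beta_0(\mathcal E)+\beta_1f^2+\beta_2(\mathcal E)P(f,\mathcal E)^2 ,
$$

with $\beta_1$ a fixed constant. Assume that $\beta_0$, $\beta_2$ and $\gamma_\bullet=\int_\bullet g\,df/P$ are tame, and that $g(0,0)=g(f_+,V_+)=0$. We integrate $\rho^kg$ along the solution, for $k=0$ or $2$.

In a cell, expand using Eq. (12). The odd terms cancel. The largest remainder is $\partial_{\mathcal E}^2g\,(\mathcal E-\mathcal E_j)^2=\tilde O\big(h/(s\bar\jmath)\big)$, so

$$
\int_{r_j}^{r_{j+1}}\rho^kg\,d\rho=2\rho_j^k\left[\gamma_\bullet(\mathcal E_j)+\tilde O\!\left(\frac h{s\bar\jmath}\right)\right]. \tag{16}
$$

By Eq. (14), the core contributes $r_1^k[\gamma_{\rm out}(V_+)+\tilde O(h/s)]$ and the tail contributes $r_n^k[\gamma_{\rm in}(0)+\tilde O(h/s)]$. The regions with $v<h^3$ add only $\tilde O(h^2)$ to these brackets, because $g=\tilde O(v)$ there. Since $\sum_j1/\bar\jmath=\tilde O(1)$, all these errors add up to $\tilde O(h^{1-k}/s)$.

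Now suppose that $\gamma_{\rm in}+\gamma_{\rm out}$ equals a constant $\bar\gamma$, with $\bar\gamma=0$ if $k=2$. Put $Z_j=\rho_j^k\gamma_{\rm out}(\mathcal E_j)$, with end values $Z_0=r_1^k\gamma_{\rm out}(V_+)$ and $Z_n=r_n^k\gamma_{\rm out}(0)$. The main terms sum to

$$
n\bar\gamma+\sum_{j=1}^n(-1)^j(Z_j-Z_{j-1}).
$$

Each difference is $\tilde O(h^{1-k}/s)$. Apart from at most three of them, they pair into second differences $Z_{j+1}-2Z_j+Z_{j-1}$ with $1<j<2N$.

By Eq. (13), the second differences of $\rho_j$ and $\mathcal E_j$ are $\tilde O(1/\bar\jmath)$ and $\tilde O(h^2)$. Taylor's formula and Eq. (15) then bound the second difference of $Z_j$ by $\tilde O\big(h^{1-k}/(s\bar\jmath)\big)$. Summing over $j$, we obtain

$$
\int_0^\infty\rho^kg\,d\rho=n\bar\gamma+\tilde O(h^{1-k}/s). \tag{17}
$$

We use this twice. First take $g=P^2/\sigma$ with $k=0$ and $s=1$. The assumptions follow from Eq. (5), and $\bar\gamma=1$. This gives the quantization condition

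$$
\int_0^\infty\frac{f'^2}{\sigma(\mathcal E)}\,d\rho=2N+1+\tilde O(h). \tag{18}
$$

The second observable is designed to produce the charge. Define

$$
\chi(\mathcal E)=\frac32\sigma^{3/2}\int_0^{\mathcal E}\frac{\lambda\sigma-B}{\sigma^{5/2}}\,d\mathcal E',\qquad \beta=\lambda-\frac23\chi'=\frac{B-\chi T}{\sigma}, \tag{19}
$$

and take $g=f^2-\chi-\beta P^2$. The last expression for $\beta$ shows that $\bar\gamma=0$. We have $\chi(0)=0$, and Eq. (7) is exactly the statement $\chi(V_+)=f_+^2$. Thus $g$ vanishes at both maxima.

It remains to check tameness, with $s=\kappa^2$. Equations (5) and (19) give $|\chi|\le C$, $|\chi'|\le C\Lambda/\kappa^2$ and $|\chi''|\le C\Lambda^2/(\kappa^2\delta)$. Consequently

$$
|\chi|\le C\Lambda\delta_{\rm in}/\kappa^2,\qquad |f_+^2-\chi|\le C\Lambda\delta_{\rm out}/\kappa^2 .
$$

These zeros compensate the singularities of $\tau_\bullet$ in Eq. (5), so $\chi\tau_{\rm in}$ and $(f_+^2-\chi)\tau_{\rm out}$ are tame. Hence so are

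$$
\beta=\frac{b_{\rm in}-b_{\rm out}-\chi\tau_{\rm in}+(f_+^2-\chi)\tau_{\rm out}}{\sigma},\qquad \gamma_{\rm in}=-\gamma_{\rm out}=b_{\rm in}-\chi\tau_{\rm in}-\beta\sigma_{\rm in}.
$$

Integration by parts with Eq. (3) gives $\int\rho^2\chi\,d\rho=\frac23\int\rho^2\chi'f'^2d\rho$. Therefore

$$
M-\lambda K=\int_0^\infty\rho^2g\,d\rho=\tilde O\!\left(\frac1{h\kappa^2}\right). \tag{20}
$$

### E. Final Results for the Integrals and Radii

The adiabatic invariant of the motion is $y=\rho\sqrt{\sigma(\mathcal E)}$. From one cell center to the next it changes by

$$
\sqrt\sigma\,\Delta\rho+\frac{\rho T}{2\sqrt\sigma}\,\Delta\mathcal E+\tilde O(1/\bar\jmath).
$$

By Eq. (13), the first two terms cancel to the same accuracy. Within a cell $y$ varies by $\tilde O(1)$. Thus $y=y(r_1)+\tilde O(1+d)$ everywhere.

Regard $\rho$ as a function of $\mathcal E$, with $\rho=0$ on the exponentially short interval $\mathcal E>\mathcal E(0)$. Let $\langle\cdot\rangle$ be the average over $(0,V_+)$ with the normalized weight $\sigma^{-3/2}/(2W)$. Since $f'^2d\rho=\rho\,|d\mathcal E|/2$, we have the exact identities

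$$
W\langle y\rangle=\int_0^\infty\frac{f'^2}{\sigma}\,d\rho,\qquad W\langle y^3\rangle=K. \tag{21}
$$

By Eqs. (3), (8) and (10), points farther than $d$ from all radii carry weight at most $Ce^{-cd}$. The second and third central moments of $y$ are therefore $\tilde O(1)$. Since $\langle y\rangle\asymp1/h$, this means $\langle y^3\rangle=\langle y\rangle^3[1+\tilde O(h^2)]$.

Combining this with Eqs. (18), (20) and (21), and using $h^2\le h/n$, we reach our first main result. *Every $N$-node solution with $\kappa\le\kappa_1$ and sufficiently small $h$ satisfies*

$$
\boxed{\;K=\frac{(2N+1)^3}{W^2}\left[1+\tilde O\!\left(\frac{\kappa^2}{n^2}\right)\right],\qquad M=\frac{\lambda\,(2N+1)^3}{W^2}\left[1+\tilde O\!\left(\frac{\kappa^2}{n^2}\right)\right].\;} \tag{22}
$$

For $\kappa\to0$ we have $\sigma\to1/4$, $W\simeq2\kappa^2$ and $\lambda\simeq4/(3\kappa^2)$. This recovers the formulas $K\simeq n^3/(4\kappa^4)$ and $M\simeq n^3/(3\kappa^6)$ of Ref. [8]. At any fixed $\kappa$, Eq. (22) proves the scaling observed there and supplies its coefficient. It also shows that $(2N+1)^3$ receives no relative correction of order $1/N$.

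The radii follow from $y(r_j)=n/W+\tilde O(1)$. By Eqs. (12) and (14), each transition contributes $1+\tilde O(h)$ to Eq. (18). Stopping that integral at $r_j$ gives

$$
j+\tilde O(1)=\frac n{2W}\int_{\mathcal E(r_j)}^{V_+}\sigma^{-3/2}d\mathcal E ,
$$

which determines $\mathcal E(r_j)$ up to $\tilde O(h)$. Hence

$$
r_j=\frac{2N+1}{W\sqrt{\sigma(e_j)}}+\tilde O(1),\qquad\text{where}\quad\int_{e_j}^{V_+}\frac{d\mathcal E}{\sigma^{3/2}}=\frac{2jW}{2N+1}. \tag{23}
$$

In particular, $r_1/r_n\to\sqrt{\sigma(0)/\sigma(V_+)}$ as $N\to\infty$. Both integrals are elementary, the second because $2V_+-2V=(f_+^2-f^2)^2(f^2+2f_+^2-2)$:

$$
\begin{aligned}
4\sigma(0)&=\sqrt{1-\kappa^2}-\kappa^2\operatorname{arcosh}(1/\kappa),\\
4\sigma(V_+)&=f_+(1+3\kappa^2)^{1/4}+2\kappa^2\operatorname{arsinh}\frac{f_+}{\sqrt{2f_+^2-2}}.
\end{aligned}\tag{24}
$$

The parameters of Ref. [6] correspond to $\kappa^2=0.585$. Equation (24) then gives $r_1/r_n\to0.26$, which accounts for the ratio of about one quarter reported there.

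## IV. Charge, Energy, and the Number of Levels

Passing to fixed charge requires two more facts. We must control solutions with $\kappa$ near $1$, and we must know which charges are actually attained. Constants may now depend on the parameters of $U$.

### A. Thick-Wall Limit

Let $\varepsilon=1-\kappa^2$, with any $\kappa\in(0,1)$. Multiplying Eq. (1) by $\rho^2f$ and by $\rho^3f'$ and integrating gives $K=\int\rho^2fV'd\rho=6\int\rho^2Vd\rho$. Eliminating the quartic term leaves

$$
K=3\varepsilon M-3\int\rho^2f^6d\rho\le3\varepsilon M .
$$

Let $N\ge1$, and let $0=x_0<x_1<\dots<x_N$ be the zeros of $u=\rho f$, with $x_{N+1}=\infty$. On $(x_i,x_{i+1})$ put $K_i=\int u'^2d\rho$ and $M_i=\int u^2d\rho$. These sum to $K$ and $M$, and Eq. (1) implies

$$
K_i+\varepsilon M_i\le4\int_{x_i}^{x_{i+1}}\frac{u^4}{\rho^2}\,d\rho .
$$

Set $J=\lceil N/2\rceil$. For $i<J$ we insert $u^2\le(\rho-x_i)K_i$ and find

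$$
K_i\ge\frac{x_{i+1}^2}{4(x_{i+1}-x_i)^3}\ge\frac1{108\,\big(x_{i+1}^{1/3}-x_i^{1/3}\big)^3}.
$$

By convexity, $3\varepsilon M\ge K\ge J^4/(108x_J)$.

For $i\ge J$ we use instead $u^2\le\sqrt{K_iM_i}$ and $K_i+\varepsilon M_i\ge2\sqrt{\varepsilon K_iM_i}$. These give $M_i\ge\sqrt\varepsilon\,x_J^2/2$, so $M\ge N\sqrt\varepsilon\,x_J^2/4$. Multiplying this bound by the square of the previous one eliminates $x_J$:

$$
M\ge\frac{N^3}{480\sqrt{1-\kappa^2}}. \tag{25}
$$

This is a bound of the type found in Ref. [10], with the frequency dependence made explicit.

### B. Branches of Solutions

We next show that, for every $N$ and every $0<\kappa_a<\kappa_b<1$, a connected set of $N$-node solutions joins $\kappa_a$ to $\kappa_b$. The argument is a two-parameter version of the usual shooting method [1,13].

Consider initial data with $\kappa_a\le\kappa\le\kappa_b$ and $\sqrt{1-\kappa}\le f(0)\le f_+-\eta$, for small $\eta>0$. They form a topological rectangle. Let $\mathcal U$ be the open subset on which $f$ has at least $N+1$ zeros.

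Once $\mathcal E<0$, no further zeros occur, and the number of zeros is stable under small changes of the data. If instead $\mathcal E>0$ forever and there are finitely many zeros, then $f$ is eventually monotone. It must tend to a critical point with $0\le V<V_+$, that is, to zero.

On the lower edge $\mathcal E(0)=0$, so this edge lies outside the closure of $\mathcal U$. For small $\eta$, a particle on the upper edge stays near $f_+$ until some large time $\rho_*$. Afterwards it loses at most $C/\rho_*$ per transition. It can neither stop nor reach $\mathcal E=0$ within $N+1$ zeros, so the upper edge lies in $\mathcal U$.

A boundary point of $\mathcal U$ is therefore a localized solution with $N'\le N$ nodes. Nearby trajectories follow its tail for an arbitrarily long time. If one of them had $N'+2$ zeros, it would complete that inner cell and the next fast zone with $\mathcal E>0$. The derivation of Eq. (9) would then apply and bound the length of the cell, a contradiction. Hence $N'=N$.

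The compact set $\partial\mathcal U$ separates the lower and upper edges. By a standard fact of plane topology, it contains a connected set joining the other two edges. The charge is continuous on this set, because Eqs. (8) and (10) give uniform exponential decay. All intermediate charges are thus attained.

### C. The Spectrum at Fixed Charge

Define

$$
S(\omega)=\frac{4\pi\phi_0^2}{3\mu W^2},\qquad q(\omega)=-\frac{dS}{d\omega}=\frac{4\pi\phi_0^2\,\omega\lambda}{\mu^3W^2}. \tag{26}
$$

Both functions diverge as $\omega\to\omega_0$. Letting $N\to\infty$ in Eqs. (22) and (25) shows that $q$ also diverges as $\omega\to m_\phi$. So does $S/(m_\phi-\omega)$, because $S\ge\int_\omega^{m_\phi}q\,d\omega'$. The minima

$$
q_*=\min_\omega q(\omega),\qquad q_b=\min_\omega\frac{S(\omega)}{m_\phi-\omega} \tag{27}
$$

are therefore positive and attained, say at $\omega_*$ and $\omega_b$. The mean of $q$ over $(\omega_b,m_\phi)$ is at most $q_b$, so $q(\omega_2)<q_b$ for some $\omega_2>\omega_b$. In particular $q_*<q_b$.

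We now choose $\kappa_1$ close enough to $1$ that two conditions hold. The corresponding frequency $\omega_1$ exceeds $\omega_*$, $\omega_2$ and $(m_\phi+\omega_b)/2$. Moreover, by Eq. (25), every solution with $N\ge1$ and $\omega>\omega_1$ has $Q\ge2q_bn^3$.

Take $Q$ large. A solution with $\omega\le\omega_1$ has $M\le C/h^3$ by Eqs. (8) and (10). Thus $h\le CQ^{-1/3}$, and Eq. (22) applies. It gives $Q\asymp\omega/h^3$, so that $1/h\asymp R$ with

$$
R=\mu\left(\frac{3Q}{4\pi\omega_0\phi_0^2}\right)^{1/3}\ \ (\omega_0>0),\qquad R=\left(\frac{Q^2}{n}\right)^{1/5}\ \ (\omega_0=0).
$$

The logarithms hidden in $\tilde O$ are now powers of $\ln Q$. With $F(\omega)=\omega Q+n^3S(\omega)$, we have

$$
Q=n^3q(\omega)\left[1+\tilde O\!\left(\frac1{nR}\right)\right],\qquad E=F(\omega)+\tilde O(R),\qquad(\omega-\omega_0)Q\asymp nR^2. \tag{28}
$$

Let $E_N(Q)$ be the infimum of the energies of $N$-node solutions with charge $Q$, and suppose $n^3q_b\le Q$. The definition of $q_b$ gives $F(\omega)\ge F(\omega_b)$ for $\omega>\omega_b$. Hence $F$ attains its minimum at some $\bar\omega\le\omega_b$, where $n^3q(\bar\omega)=Q$.

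For a lower bound on $E_N$, note that solutions with $\omega\le\omega_1$ have $E\ge F(\bar\omega)-\tilde O(R)$ by Eq. (28). A solution with $\omega>\omega_1$ has $n^3q_b\le Q/2$, and therefore

$$
E>\omega_1Q>\tfrac12(m_\phi+\omega_b)Q\ge F(\omega_b)\ge F(\bar\omega).
$$

For an upper bound, let $\theta=\tilde O(1/(nR))$ bound the relative error of the charge in Eq. (22) at all $\omega\le\omega_1$ with $Q/2\le n^3q\le2Q$. Let $\omega_<$ be the nearest frequency below $\bar\omega$ at which $n^3q=(1+2\theta)Q$. Let $\omega_>$ be the nearest one above $\bar\omega$ at which $n^3q=(1-2\theta)Q$. The latter exists and lies below $\omega_2$.

Solutions at $\omega_<$ have charge above $Q$, and solutions at $\omega_>$ have charge below $Q$. By Sec. IV B, a solution with charge exactly $Q$ exists at some intermediate $\omega$. Since $F'=Q-n^3q$, the choice of endpoints gives

$$
F(\omega)-F(\bar\omega)\le2\theta Q\,|\omega-\bar\omega|=\tilde O(R).
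$$

The two bounds prove our second main result. *For large $Q$, uniformly in all $N\ge0$ with $(2N+1)^3q_b\le Q$,*

$$
\boxed{\;E_N(Q)=\min_{\omega_0<\omega<m_\phi}\left[\omega Q+(2N+1)^3S(\omega)\right]+\tilde O(R).\;} \tag{29}
$$

Consecutive minima differ by at least $[(n+2)^3-n^3]S\asymp R^2$, with $S$ evaluated at the minimizer for the upper level. The error is thus much smaller than the spacing, and $E_N(Q)$ increases strictly with $N$ in this range.

We can now count the levels. If an $N$-node solution of charge $Q$ exists, Eq. (28) and the choice of $\kappa_1$ give

$$
n\le(Q/q_*)^{1/3}+\tilde O(Q^{-1/3}).
$$

Conversely, solutions at $\omega_*$ have charge $q_*n^3+O(n\ln^a2n)$, and the charge diverges as $\kappa\to0$. By Sec. IV B, every larger charge occurs. The threshold for existence is therefore $n=(Q/q_*)^{1/3}+\tilde O(Q^{-1/3})$.

Call a level *bound* if $E_N(Q)<m_\phi Q$, so that it cannot dissolve into free scalars. For $n^3q_b\le Q$, Eq. (29) gives

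$$
E_N-m_\phi Q\le-(m_\phi-\omega_b)(Q-n^3q_b)+\tilde O(R).
$$

For $n^3q_b>Q$, every solution has $\omega\le\omega_1$, and Eq. (28) gives

$$
E_N-m_\phi Q\ge(m_\phi-\omega_1)(n^3q_b-Q)-\tilde O(R).
$$

If $n^3q_b\le Q/2$, the first inequality shows that the level is bound. Otherwise $R\asymp Q^{1/3}$, and the two inequalities place the threshold at $n=(Q/q_b)^{1/3}+\tilde O(Q^{-1/3})$.

Each uncertainty window contains at most one odd integer. *The levels that exist are therefore $N=0,\dots,\mathcal N-1$, and the bound ones are $N=0,\dots,\mathcal N_b-1$, with*

$$
\boxed{\;\mathcal N=\left\lfloor\frac12\Big(\frac Q{q_*}\Big)^{1/3}\!+\frac12+\tilde O(Q^{-1/3})\right\rfloor,\quad\mathcal N_b=\left\lfloor\frac12\Big(\frac Q{q_b}\Big)^{1/3}\!+\frac12+\tilde O(Q^{-1/3})\right\rfloor.\;} \tag{30}
$$

Outside a set of charges of zero density, these are exactly the nearest integers to $\frac12(Q/q_*)^{1/3}$ and $\frac12(Q/q_b)^{1/3}$. This confirms the exponent estimated in Ref. [8] and fixes the coefficient, which is set at a frequency away from the thin-wall limit. It also shows that Eq. (29) covers every bound level except possibly the last.

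### D. Thin-Wall Limit

For fixed $N$ and $\kappa\to0$, the cell estimates give one more order. In this subsection constants may depend on $N$, so $h\asymp\kappa^2$.

Let $X=\int f'^2d\rho$. Repeating the moment argument of Sec. III E, with $\rho$ in place of $y$ and with uniform weight in $\mathcal E$, gives

$$
K=\frac{4X^3}{V_+^2}\left[1+\tilde O(h^2)\right],\qquad V_+=\frac{\kappa^2}2\left[1+\frac{\kappa^2}4+O(\kappa^4)\right].
$$

To evaluate $X$ we need the frictionless integrals near the maxima. Subtracting the harmonic approximation from the integrand of $\tau_\bullet$ leaves an integral that obeys the bounds on $b_\bullet$ in Eq. (5). So $\tau_\bullet=c_1\ln\delta_\bullet+c_2+O(\delta_\bullet\ln\delta_\bullet)$, with $c_{1,2}$ smooth in $\kappa^2$.

At $\kappa=0$ we have $f_-^2=1/3$, and the speed on the separatrix is $P_0=f(1-f^2)$. Matching the harmonic motion to $\int df/P_0=\frac12\ln[f^2/(1-f^2)]$ gives

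$$
\tau_{\rm in}=\tfrac12\ln(1/\delta_{\rm in}),\qquad\tau_{\rm out}=\tfrac14\ln(8/\delta_{\rm out}), \tag{31}
$$

with errors $O(\kappa^2\ln\delta_\bullet)$. To first order in $\kappa^2$, the separatrix speeds are $P(f,0)=P_0-\kappa^2f/[2(1-f^2)]$ and $P(f,V_+)=P_0+\kappa^2/(2f)$. Integrating these over $f$, and Eq. (31) over energy, we obtain up to $\tilde O(h^2)$

$$
\begin{aligned}
\sigma_{\rm in}&=\int_0^{f_-}P_0\,df-\frac{\kappa^2}4\ln\frac32+\frac{\delta_{\rm in}}2\left(1-\ln\delta_{\rm in}\right),\\
\sigma_{\rm out}&=\int_{f_-}^1P_0\,df+\frac{\kappa^2}4\ln3-\frac{\delta_{\rm out}}4\left(1+\ln\frac8{\delta_{\rm out}}\right).
\end{aligned}\tag{32}
$$

By Eq. (23), $r_j=1/h+\tilde O(1)$, so each transition dissipates $h/2+\tilde O(h^2)$. The values of $\delta_{\rm in}$ at the nodes and of $\delta_{\rm out}$ at the turning points therefore both run through $kh+\tilde O(h^2)$, $k=1,\dots,N$. Cell $j$ contributes $2\sigma_\bullet(\mathcal E_j)+\tilde O(h^2)$ to $X$. The error is smaller than in Eq. (16) because $P^2$ is linear in $\mathcal E$.

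In the core and tail, Eqs. (3) and (14) give

$$
|\mathcal E-\mathcal E_*|=2h\,[1+\tilde O(h)]\int_0^vP\,dv+O(h^7),\qquad |f'|=P+\frac{\mathcal E-\mathcal E_*}{P}+O(h^2v)
$$

for $v\ge h^3$, with $P=P(f,\mathcal E_*)$. The regions $v<h^3$ are negligible. Up to $\tilde O(h^2)$, the core and tail thus contribute $\sigma_{\rm in}(0)+\sigma_{\rm out}(V_+)$ plus

$$
\frac h2\int_0^{1/\sqrt3}\frac{f(2-f^2)}{1-f^2}\,df-\frac h2\int_{1/\sqrt3}^1\frac{1-f^2}{f}\,df=\frac h4(1-\ln2).
$$

Adding all contributions, with $\kappa^2=nh$ and $n^2-1=8\sum_{k=1}^Nk$, we find

$$
X=\frac n4+\frac h4D_N(1/h)+\tilde O(h^2),\qquad D_N(x)=N^2+N+1+2\sum_{k=1}^Nk\ln\frac{2x}k . \tag{33}
$$

Consequently

$$
K=\frac{n^3}{4\kappa^4}\left[1+\kappa^2\left(\frac{3D_N(n/\kappa^2)}{n^2}-\frac12\right)+\tilde O(\kappa^4)\right]. \tag{34}
$$

For $N=0$ the bracket is $1+\frac52\kappa^2$, in agreement with the ground-state result obtained by a different method in Ref. [4].

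Now let $\omega_0>0$. At large $Q$ only solutions with $\omega\le\omega_1$ matter for $E_N$, since the others have $E>\omega_1Q$. For these solutions Eq. (22) gives $\kappa^2=(n/R)[1+\tilde O(1/R)]$. Expanding $\omega$ in Eq. (2),

$$
E-\omega_0Q=\frac{4\pi\phi_0^2}{3\mu}\left[\frac{R^3\kappa^2}2-\frac{\mu^2R^3\kappa^4}{8\omega_0^2}+K+O(1)\right].
$$

The leading part, $R^3\kappa^2/2+n^3/(4\kappa^4)$, is stationary at $\kappa^2=n/R$. We may therefore insert this value at a cost $\tilde O(1)$:

$$
\boxed{\;E_N(Q)=\omega_0Q+\frac{\pi\phi_0^2}{\mu}\left[(2N+1)R^2+\left(D_N(R)-\frac{(2N+1)^2m_\phi^2}{6\omega_0^2}\right)R+\tilde O(1)\right].\;} \tag{35}
$$

The volume term and the $R^2$ term form the result of Ref. [8]. The next term contains $N(N+1)R\ln R$, which is absent for the ground state.

The logarithm reflects the distances between neighboring walls. By Eqs. (12) and (31), these are

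$$
r_{j+1}-r_j=\tilde O(\kappa^2)+\begin{cases}\ln\dfrac{2n}{(n-j)\kappa^2},&j\text{ odd},\\[2ex]\dfrac12\ln\dfrac{16n}{j\kappa^2},&j\text{ even}.\end{cases}\tag{36}
$$

The first line agrees with Ref. [8]. The second corrects the constant estimated there for the shell thickness.

Equation (35) also tests the error bound in Eq. (29). Inserting Eq. (32) into Eq. (6) gives

$$
\frac1{W^2}=\frac1{4\kappa^4}\left[1+\kappa^2\left(\frac58+\frac34\ln\frac4{\kappa^2}\right)+\tilde O(\kappa^4)\right].
$$

The minimum in Eq. (29) thus contains $(N+\frac12)^2R\ln R$ where Eq. (35) has $N(N+1)R\ln R$. The error in Eq. (29) is therefore at least of order $R\ln R$ at fixed $N$, and our bound is optimal up to the power of the logarithm.

## V. Generalization to Other Potentials

At a fixed frequency, the derivation of Eqs. (22) and (23) used only the following properties of $V$:

- it is smooth and even;
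- it has nondegenerate maxima at $0$ and $f_+$, with $V(f_+)>V(0)=0$;
- it has exactly one critical point between them.

Both equations therefore hold as $N\to\infty$ for any such potential and all solutions with $0<f(0)<f_+$. The constants $W$ and $\lambda$ are given by Eq. (6) and the right-hand side of Eq. (7). The relative error in $K$ and $M$ is again $N^{-2}$ up to logarithms, and the core again fills a fraction $\sqrt{\sigma(0)/\sigma(V_+)}$ of the radius.

The count in Eq. (30) is less universal, because it relies on Eq. (25). That bound uses the quartic form of the leading attractive interaction, and a different thick-wall behavior would need its own analysis.

## VI. Conclusion

The radial spectrum of a large sextic Q-ball is governed by the single integral $W(\kappa)$ of Eq. (6). At fixed frequency it determines the radii, charge and energy, and it explains the regularities found numerically in Refs. [6,8]. At fixed charge it locates individual bound levels and counts the whole tower. For the lowest levels we have also carried the thin-wall energy one order further.

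These results are asymptotic, and we have not optimized the constants or logarithmic powers in their error bounds. Equation (22) is not claimed to be uniform as $\kappa\to1$, where we have only the bound (25). Bound levels can still decay into Q-balls with fewer nodes, and we have not addressed their lifetimes.
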